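\documentclass[12pt]{amsart}

\usepackage{mathtools,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,leftmargin=3em}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newtheoremstyle{thmstyle}{}{}{\itshape}{}{\bfseries}{. }{0pt}{\thmnumber{#2.\ }\thmname{#1}}
\newtheoremstyle{defnstyle}{}{}{}{}{\bfseries}{.}{ }{\thmnumber{#2.\ }\thmname{#1}}
\newtheoremstyle{thingstyle}{}{}{}{}{\bfseries}{. }{0pt}{\thmnumber{#2}}

\theoremstyle{thmstyle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{defnstyle}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ontheproofs}[thm]{On the proofs}
\newtheorem*{notation}{Notation}
\newtheorem*{results}{Summary of main results}
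\theoremstyle{thingstyle}
\newtheorem{thing}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\eps}{\varepsilon}

\title{Enriques surfaces with indecomposable torsion motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torsion summand $\ft(S)$ of the integral Chow motive of a very general complex Enriques surface $S$ is indecomposable, as expected by Huryn and Newman. Equivalently, the integral Hodge conjecture fails in degree $4$ on $S\times S$. We also give explicit examples, one of them defined over $\Q$. The obstruction is found on a supersingular reduction of $S$ in characteristic $2$.
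\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Let $S$ be an Enriques surface over an algebraically closed field of characteristic $0$.
With rational coefficients, its Chow motive is that of a rational surface.
With integral coefficients there is one further summand: Gorchinskiy--Orlov (\cite[Proposition 2.3]{GO}; see also \cite[Proposition 5.6]{HN}) showed that
\[
\fh(S)=\mathbf1\oplus\mathbf1(-1)^{10}\oplus\mathbf1(-2)\oplus\ft(S),
\]
where $\ft(S)$ is killed by $2$.
The $2$-adic cohomology of $\ft(S)$ consists of one copy of $\Z/2$ in degree $2$ and one in degree $3$, and $\ft(S)$ is decomposable exactly when some algebraic correspondence acts differently on these two groups.

Vishik stated that this never happens (\cite[Proposition 4.21]{Vis}), and Sato--Yamazaki used that statement in their study of $S\times S$ (\cite[\S7.3]{SY}).
Huryn--Newman then located a gap in the argument and found counterexamples, built from elliptic curves with complex multiplication (\cite[Theorem 1.2]{HN}).
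After their work, no Enriques surface with indecomposable $\ft(S)$ was known.
They name the construction of one as a main problem left open, and they expect indecomposability to be the usual behavior.
The purpose of this paper is to confirm that expectation in characteristic $0$.

\begin{results}
Precise statements are in \S\ref{sec:results}. We
\begin{enumerate}
\item
give a sufficient condition for the indecomposability of $\ft(S)$ in terms of the reduction of $S$ at a place above $2$.
\item
verify it for all Enriques surfaces whose equations satisfy certain explicit congruences, including a surface over $\Q$.
\item
deduce that $\ft(S)$ is indecomposable for the very general complex Enriques surface, and also for the very general nodal one.
\end{enumerate}
For all these surfaces we determine $\End(\ft(S))$. This realizes the last of the five possibilities for $\Hom(\ft(S),\ft(S'))$ discussed in \cite[Remark 1.10]{HN}.
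\end{results}

\noindent
Over $\C$, indecomposability of $\ft(S)$ amounts to the existence of a non-algebraic class in $H^4(S\times S,\Z)$.
The closest earlier results concern other products.
Benoist--Ottem (\cite{BO}) found non-algebraic classes on the product of an Enriques surface and a curve, and Diaz (\cite{Dia}) and Huryn--Newman (\cite[Theorem 1.8]{HN}) found them on products of two different Enriques surfaces.
Those proofs use a degeneration, of residue characteristic different from $2$, under which the two factors behave differently.
Here the factors are equal, the reduction is smooth, and the residue characteristic is $2$.

Several ingredients have a history.
Reduction modulo $p$ as a way to study $p$-torsion classes goes back to Bloch--Esnault (\cite{BE}), and Totaro (\cite{Tot}) used differential forms on a reduction to obstruct decompositions of the diagonal.
Evaluating a differential form on a family of zero-cycles is an idea of Mumford (\cite{Mum}).
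Our key identity, Proposition \ref{prop:identity}, was suggested by analogy with the Atiyah--Hirzebruch obstruction and with the Steenrod operations at the characteristic of \cite{AE} and \cite{CF}, although its proof uses none of these.

\begin{notation}
The following conventions are in force throughout.
\begin{itemize}
\item
The fields $k$ and $\kappa$ are algebraically closed, of characteristics $0$ and $2$ respectively.
\item
Smooth projective surfaces are connected, and Chow groups and motives have $\Z$-coefficients. The transpose of a correspondence $\Gamma$ is $\Gamma^\tp$.
\item
The maximal ideal of a discrete valuation ring $\fo$ is $\fm$, and its valuation is $v$.
\item
In a formula involving all three indices $i,j,l$, we have $\{i,j,l\}=\{1,2,3\}$.
\end{itemize}
\end{notation}

\section{Statements of main results}
\label{sec:results}

\begin{thing}
Let $S$ be a smooth projective surface over $k$.
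By a \textit{reduction} of $S$ we mean the geometric special fiber of a smooth projective $\fo$-scheme $\mathcal S$ with $\mathcal S_k\cong S$, where $\fo\subset k$ is a discrete valuation ring.

An Enriques surface $Y$ over $\kappa$ is \textit{supersingular} if $\Pic^\tau_Y\cong\alpha_2$.
Such a surface carries a nonzero vector field $\partial$, unique up to a scalar.
Following Ekedahl--Hyland--Shepherd-Barron (\cite{EHS}), we call $Y$ \textit{multiplicative} if $\partial^2\neq0$.
\end{thing}

\begin{thm}
\label{thm:criterion}
Let $S$ be an Enriques surface over $k$.
If some reduction of $S$ is a multiplicative supersingular Enriques surface, then $\ft(S)$ is indecomposable.
\end{thm}

\noindent
The hypothesis can be checked on equations.

\begin{thing}
\label{thing:quadrics}
Given two triples $A=(A_1,A_2,A_3)$ and $B=(B_1,B_2,B_3)$ of ternary quadratic forms over $k$, put
\[
X_{A,B}\ceq\{(x:z)\in\PP^5 : A_i(x)=B_i(z)\text{ for }i=1,2,3\},
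\]
and let $S_{A,B}$ be its quotient by the involution $(x:z)\mapsto(x:-z)$.
When $X_{A,B}$ is a smooth surface and the involution is free, $S_{A,B}$ is an Enriques surface.
By a theorem of Cossec and Verra (\cite{Cos}, \cite{Ver}), a general Enriques surface is of this form.
For $\lambda\in k$, let $H_\lambda$ be the triple whose $i$-th member is $x_i^2+\lambda x_jx_l$.
The surfaces $S_{H_\lambda,H_\mu}$ are the Enriques surfaces ``of Hesse--Godeaux type'' of Mukai--Ohashi (\cite[\S2]{MO}).
\end{thing}

\begin{thm}
\label{thm:explicit}
Let $\fo\subset k$ be a discrete valuation ring, and let $\lambda,\mu\in\fo$ satisfy
\[
0<v(\mu)<v(2)
\qquad\text{and}\qquad
v(\lambda-\mu)=2v(\mu).
\]
Let $A$ and $B$ have coefficients in $\fo$, with $A\equiv H_\lambda$ and $B\equiv H_\mu$ modulo $\mu^2\fm$.
Then $S_{A,B}$ is an Enriques surface with a multiplicative supersingular reduction.
In particular, $\ft(S_{A,B})$ is indecomposable.
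\end{thm}

\noindent
For instance, $\lambda=1+\sqrt{-1}$ and $\mu=1-\sqrt{-1}$ give a surface defined over $\Q$ (Example \ref{eg:Q}).
By specialization we obtain our main theorem.
Recall that an Enriques surface is \textit{nodal} if it contains a smooth rational curve.

\begin{thm}
\label{thm:general}
The motive $\ft(S)$ is indecomposable
\begin{enumerate}
\item\label{item:VG}
for a very general complex Enriques surface $S$.
\item\label{item:NOD}
for a very general nodal complex Enriques surface $S$.
\item\label{item:DENSE}
for a set of complex Enriques surfaces $S$, all defined over $\Q(\sqrt{-1})$, which is dense in the moduli space for the analytic topology.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:consequences}
Let $S$ be as in Theorem \ref{thm:criterion}, \ref{thm:explicit}, or \ref{thm:general}.
\begin{enumerate}
\item\label{item:END}
Every element of $\CH^2(S\times S)$ acts by the same scalar on the torsion subgroups of $H^2(S,\Z_2)$ and $H^3(S,\Z_2)$, and $\End(\ft(S))\cong\F_2[\eps]/(\eps^2)$.
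\item\label{item:CH}
The degree-zero part of $\CH_0(S_{k(S)})$ is $\Z/2$.
\item\label{item:IHC}
If $k=\C$, then $H^4(S\times S,\Z)$ consists of Hodge classes, the algebraic classes form a subgroup of index $2$, and $H^3_{\mathrm{ur}}(S\times S,\Q/\Z(2))\cong\Z/2$.
\end{enumerate}
\end{cor}

\begin{ontheproofs}
In \S\ref{sec:even} we observe that $\ft(S)$ is decomposable if and only if the diagonal of $S$ has the form $\Gamma+\Gamma^\tp$ modulo external products.
This condition makes sense in every characteristic and passes to reductions.

Let $Y$ be a supersingular Enriques surface.
A correspondence $\Gamma$ acts on the line $H^0(Y,\Omega^1)$ by a scalar $\psi(\Gamma)$, and hence on the Serre dual line $H^2(Y,\Omega^1)$ by $\psi(\Gamma^\tp)$.
In \S\ref{sec:identity} we define a map $q$ from the first line to the second.
It visibly commutes with pullbacks.
Since it involves a cup product, there is no formal reason for it to be compatible with pushforwards, but we prove the necessary compatibility by computing $c_2$ over $\kappa[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2)$.
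Thus, if $q\neq0$, then $\psi(\Gamma+\Gamma^\tp)=2\psi(\Gamma)=0$, whereas $\psi(\Delta)=1$.
In \S\ref{sec:supersingular} we show that $q\neq0$ exactly when $Y$ is multiplicative, and we write down such a $Y$.
We lift it to characteristic $0$ and finish the proofs in \S\ref{sec:proofs}.
\end{ontheproofs}

\begin{rmk}
We do not obtain a necessary and sufficient condition for indecomposability.
In particular, we do not decide the case of a very general surface of Lieberman type, the family studied in \cite{HN}.
Since the argument needs a reduction to characteristic $2$, it also says nothing about Enriques surfaces in odd characteristic.
\end{rmk}

\section{A parity condition on the diagonal}
\label{sec:even}

\noindent
In this section we restate decomposability in a form that is suited to specialization.

\begin{defn}
Let $Y$ be a smooth projective surface over an algebraically closed field, and let $P(Y)\subseteq\CH^2(Y\times Y)$ be the subgroup generated by external products of cycles on $Y$.
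We say that \textit{the diagonal of $Y$ is even} if $\Delta_Y-\Gamma-\Gamma^\tp\in P(Y)$ for some $\Gamma\in\CH^2(Y\times Y)$.
\end{defn}

\begin{thing}
\label{thing:tau}
Let $S$ be an Enriques surface over $k$.
Choose a point $o$ and divisors $C_1,\dots,C_{10}$ forming a basis of the unimodular lattice $\mathrm{Num}(S)$, and let $(g^{mn})$ be the inverse of their intersection matrix.
Then $\ft(S)$ is cut out by the projector
\[
e\ceq\Delta_S-[o\times S]-[S\times o]-\sum_{m,n}g^{mn}[C_m\times C_n].
\]
Note that $e^\tp=e$ and $\Delta_S-e\in P(S)$.
For $\Gamma\in\CH^2(S\times S)$, let $\tau(\Gamma)\in\F_2\times\F_2$ record the action of $\Gamma$ on the torsion subgroups of $H^2(S,\Z_2)$ and $H^3(S,\Z_2)$.
The ring homomorphism $\tau$ kills $P(S)$.
We use two facts from \cite[(5.2) and (6.1)]{HN}; the first comes from Poincar\'e duality and the second from the Merkurjev--Suslin theorem.
\begin{enumerate}
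\item\label{item:SWAP}
Transposing $\Gamma$ interchanges the two coordinates of $\tau(\Gamma)$.
\item\label{item:KER}
The kernel of $\tau$ on $\End(\ft(S))=e\circ\CH^2(S\times S)\circ e$ has order $2$ and is generated by $K_S\times K_S$. In particular, it lies in $P(S)$ and has square zero.
\end{enumerate}
\end{thing}

\begin{lem}
\label{lem:even}
Let $S$ be an Enriques surface over $k$.
Then $\ft(S)$ is decomposable if and only if the diagonal of $S$ is even.
\end{lem}

\begin{proof}
Let $\pi\in\End(\ft(S))$ be an idempotent other than $0$ and $e$.
By \ref{thing:tau}\ref{item:KER}, neither $\pi$ nor $e-\pi$ is killed by $\tau$, so $\tau(\pi)$ is $(1,0)$ or $(0,1)$.
By \ref{thing:tau}\ref{item:SWAP}, the element $e-\pi-\pi^\tp$ of $\End(\ft(S))$ is killed by $\tau$, so it lies in $P(S)$.
Hence the diagonal is even.

Conversely, if $\Delta_S-\Gamma-\Gamma^\tp\in P(S)$, then $\tau(e\circ\Gamma\circ e)=\tau(\Gamma)$ is $(1,0)$ or $(0,1)$.
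Idempotents lift modulo a square-zero ideal, so $\End(\ft(S))$ has a nontrivial idempotent.
\end{proof}

\begin{lem}
\label{lem:specialize}
\leavevmode
\begin{enumerate}
\item\label{item:EXT}
Evenness of the diagonal is unaffected by an extension of algebraically closed base fields.
\item\label{item:RED}
If a smooth projective surface over $k$ has even diagonal, then so does each of its reductions.
\end{enumerate}
\end{lem}

\begin{proof}
Evenness is expressed by a relation $\Delta=\Gamma+\Gamma^\tp+\sum_n\gamma_n\times\gamma_n'$, which involves finitely many cycles and rational equivalences.

\ref{item:EXT}.
Such a relation over the larger field spreads out over a smooth variety defined over the smaller field, and we restrict it to a closed point. The other direction is clear.

\ref{item:RED}.
Let $\mathcal S$ be a model over $\fo$.
The relation holds over a finitely generated extension $K'$ of the fraction field of $\fo$.
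Choose a discrete valuation ring $\fo'$ of $K'$ dominating $\fo$.
The specialization maps for $\mathcal S_{\fo'}$ and its square (\cite[\S20.3]{Ful}) respect diagonals, transposition, and external products.
So the geometric special fiber of $\mathcal S_{\fo'}$ has even diagonal, and we conclude by \ref{item:EXT}.
\end{proof}

\section{An identity for locally exact forms in characteristic 2}
\label{sec:identity}

\noindent
In this section all schemes are over $\kappa$, all differentials are relative to $\kappa$, and $Y$ is a smooth projective surface.
Our goal is Corollary \ref{cor:not-even}, an obstruction to evenness of the diagonal.

\begin{thing}
\label{thing:hodge}
We use the following standard properties of Hodge cohomology $\bigoplus_{i,j} H^j(-,\Omega^i)$, whose cup product is commutative in characteristic $2$.
\begin{enumerate}
\item
On smooth projective varieties there are pushforward maps, satisfying the projection formula, and a cycle-class map compatible with products, pullbacks, and pushforwards.
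In particular, Chow correspondences act.
Over an open set where a morphism $f$ is finite \'etale, $f_*$ is given on differential forms by the usual trace.
See \cite[\S\S2--3]{CR}.
We write $\int_Y\colon H^2(Y,\Omega^2)\to\kappa$ for the pushforward to a point.
\item
On any projective scheme $W$, reduced or not, there are Chern classes $c_i\colon K_0(W)\to H^i(W,\Omega^i_W)$.
They commute with pullback, satisfy the Whitney formula, and are given on line bundles by $d\log$ of the transition functions (\cite[Chapter ``de Rham Cohomology'']{Stacks}).
For smooth $W$, the splitting principle identifies them with the cycle classes of the usual Chern classes.
\end{enumerate}
\end{thing}

\begin{thing}
\label{thing:q}
Let $\mathcal B(Y)\subseteq H^0(Y,\Omega^1)$ be the space of Zariski-locally exact forms.
A regular $1$-form is locally exact if and only if it is closed and killed by the Cartier operator, so membership in $\mathcal B(Y)$ can be tested on a dense open set.

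Given $s\in\mathcal B(Y)$, write $s=dh_i$ on the members of an open cover.
Then $h_i+h_j=\eta_{ij}^2$ for a unique cocycle $(\eta_{ij})$, whose class we denote by $\eta_s\in H^1(Y,\cO)$.
The map $s\mapsto\eta_s$ is the boundary map of the sequence
\[
0\to\cO_Y\xrightarrow{F}\cO_Y\xrightarrow{d}d\cO_Y\to0,
\]
so it is a bijection from $\mathcal B(Y)$ to the kernel of the Frobenius $F$ on $H^1(Y,\cO)$.
Define
\[
q(s)\ceq\eta_s\cdot d\eta_s\in H^2(Y,\Omega^1).
\]
The map $q$ commutes with pullbacks.
Since $\eta_{cs}=\sqrt c\,\eta_s$, we have $q(cs)=c\,q(s)$ for $c\in\kappa$.
\end{thing}

\begin{prop}
\label{prop:identity}
Let $f\colon T\to Y$ be a generically \'etale morphism of smooth projective surfaces, and let $s\in\mathcal B(Y)$ and $t\in\mathcal B(T)$.
Then $f_*t\in\mathcal B(Y)$, and
\[
\int_Ys\cdot q(f_*t)=\int_Tf^*s\cdot q(t).
\]
\end{prop}

\noindent
The proof needs some preparation. We start with a Bertini argument in the style of Kleiman (\cite{Kle}), which will be used twice.

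\begin{thing}
\label{thing:bertini}
Let $W$ be $Y$ or $Y\times Y$, and let $\sE$ be a vector bundle of rank $r\geq2$ on $W$ whose global sections surject onto $\sE/\fm_w^2\sE$ at every closed point $w$.
Every bundle has this property after a sufficiently ample twist.
Let $\varphi\colon\cO_W^{r-1}\to\sE$ be a general map.
By a dimension count on the incidence variety, a condition of codimension $c$ on $1$-jets is satisfied by $\varphi$ only along a subset of $W$ of codimension at least $c$.

Having rank at most $r-3$ is a condition of codimension $6$, so it occurs nowhere.
Thus $\varphi$ is locally the direct sum of the identity of $\cO^{r-2}$ and a map $(h_1,h_2)\colon\cO\to\cO^2$, and its degeneracy scheme $Z$ is given by $h_1=h_2=0$.
The condition that $h_1=h_2=0$ and that $dh_1,dh_2$ be linearly dependent has codimension $\dim W+1$.
So $Z$ is smooth of codimension $2$, or empty, and the Koszul complex gives an exact sequence
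\begin{equation}
\label{eq:koszul}
0\to\cO_W^{r-1}\to\sE\to\det\sE\to(\det\sE)|_Z\to0.
\end{equation}
Moreover $[Z]=c_2(\sE)$ in $\CH^2(W)$.
If $W=Y\times Y$, the condition that $h_1=h_2=0$ and that $dh_1,dh_2$ be dependent on the tangent space to one of the factors has codimension $3$.
Hence every component of $Z$ is generically \'etale over both factors.
\end{thing}

\noindent
Let $R$ be a finite local $\kappa$-algebra.
For $p\in Y(R)$, let $[p]\in K_0(Y_R)$ be the class of the structure sheaf of the graph of $p$.
It is the pullback of $[\cO_\Delta]\in K_0(Y\times Y)$ along $\mathrm{id}\times p$, so it has rank $0$ and trivial determinant.

\begin{lem}
\label{lem:points}
Every class in $K_0(Y_R)$ of rank $0$ and trivial determinant is a $\Z$-linear combination of classes $[p]$.
\end{lem}

\begin{proof}
The classes $[p]$ span an ideal $J$, because vector bundles on $\Spec(R)$ are trivial.
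Let $\sE$ be a vector bundle of rank $r\geq2$ on $Y_R$.
For $n\gg0$, the bundle $\sE(n)|_Y$ is as in \eqref{thing:bertini}, and all its sections lift to $Y_R$.
Lift a general $\varphi$ to $Y_R$.
The lift has the same local form as before.
At a point of its degeneracy scheme $Z$, the functions $h_1,h_2$ lift a regular system of parameters of $Y$.
So they form a regular sequence, \eqref{eq:koszul} is exact on $Y_R$ for $\sE(n)$, and $Z$ is \'etale over $R$.
In particular $Z$ is a disjoint union of graphs, and
\[
[\sE(n)]\equiv r-1+[\det(\sE(n))]\pmod J.
\]
Now write the given class as $\xi=[\sE]-[\sE']$, where $\sE$ and $\sE'$ have the same rank $r\geq2$ and the same determinant.
Then $\xi\cdot[\cO(n)]\in J$ for $n\gg0$, and hence $\xi\in J$.
\end{proof}

\begin{thing}
The sheaf $\Omega^2_{Y_R}$ has $\Omega^1_Y\otimes_\kappa\Omega^1_R$ as a canonical direct summand.
So each $s\in H^0(Y,\Omega^1)$ defines a map
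\[
\langle s,-\rangle\colon
H^2(Y_R,\Omega^2_{Y_R})\to H^2(Y,\Omega^1_Y)\otimes_\kappa\Omega^1_R\to\Omega^1_R,
\]
where the second arrow is induced by $\gamma\mapsto\int_Ys\cdot\gamma$.
For $\xi\in K_0(Y_R)$, put $\rho_s(\xi)\ceq\langle s,c_2(\xi)\rangle$.
This is functorial in $R$, and the Whitney formula gives
\begin{equation}
\label{eq:whitney}
\rho_s(\xi+\xi')=\rho_s(\xi)+\rho_s(\xi')+\langle s,c_1(\xi)c_1(\xi')\rangle.
\end{equation}
A morphism $f\colon T\to Y$ of smooth projective surfaces induces a projective local complete intersection morphism $T_R\to Y_R$, hence a homomorphism $f_*\colon K_0(T_R)\to K_0(Y_R)$.
It commutes with change of $R$, by Tor-independent base change.
\end{thing}

\begin{lem}
\label{lem:rho}
Let $s\in\mathcal B(Y)$.
\begin{enumerate}
\item\label{item:EXACT}
For every $\xi\in K_0(Y_R)$, the form $\rho_s(\xi)$ lies in $dR$.
\item\label{item:PUSH}
If $\zeta\in K_0(T_R)$ has rank $0$ and trivial determinant, then so does $f_*\zeta$, and $\rho_s(f_*\zeta)=\rho_{f^*s}(\zeta)$.
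\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\rho_s([p])=p^*s$.
By \cite[Example 15.3.1]{Ful}, $c_2(\cO_\Delta)=-[\Delta]$, and the sign is irrelevant in Hodge cohomology.
Let $\sum_n\gamma_n\otimes s_n$ be the K\"unneth component of $[\Delta]$ in $H^2(Y,\Omega^1)\otimes H^0(Y,\Omega^1)$.
Pulling back along $\mathrm{id}\times p$ gives $\rho_s([p])=\sum_n(\int_Ys\cdot\gamma_n)\,p^*s_n$.
This equals $p^*s$ because $\Delta$ acts as the identity.
By \eqref{eq:whitney}, it follows that
\begin{equation}
\label{eq:mumford}
\rho_s\Big(\sum_nm_n[p_n]\Big)=\sum_nm_n\,p_n^*s.
\end{equation}

\ref{item:EXACT}.
By Lemma \ref{lem:points}, $\xi=\mathrm{rk}(\xi)-1+[\det\xi]+\sum m_n[p_n]$.
By \eqref{eq:whitney} and \eqref{eq:mumford}, $\rho_s(\xi)=\sum m_np_n^*s$.
Each $p_n^*s$ is exact, since $s$ is locally exact and $R$ is local.

\ref{item:PUSH}.
By Lemma \ref{lem:points} on $T$, we have $\zeta=\sum m_n[p_n]$, and therefore $f_*\zeta=\sum m_n[f\circ p_n]$.
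Now apply \eqref{eq:mumford} on $T$ and on $Y$.
\end{proof}

\begin{thing}
\label{thing:L}
From now on, $R\ceq\kappa[\eps]/(\eps^2)$ and $R'\ceq\kappa[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2)$.
Because the characteristic is $2$, the modules $\Omega^1_R$ and $\Omega^1_{R'}$ are free, on $d\eps$ and on $d\eps_1,d\eps_2$ respectively.
In particular $d(\eps_1\eps_2)\neq0$, while $dR=\kappa\,d\eps$.
There are three homomorphisms $R\to R'$ sending $\eps$ to $\eps_1$, $\eps_2$, and $\eps_1+\eps_2$.
We indicate base change along them by the subscripts $1$, $2$, and $12$.

For $t\in\mathcal B(Y)$, let $L^t$ be the line bundle on $Y_R$ with transition functions $1+\eps\eta_{ij}$, where $(\eta_{ij})$ represents $\eta_t$.
We have
\[
(1+\eps_1\eta_{ij})(1+\eps_2\eta_{ij})=(1+(\eps_1+\eps_2)\eta_{ij})(1+\eps_1\eps_2\eta_{ij}^2),
\]
and $(\eta_{ij}^2)$ is a coboundary. Hence
\begin{equation}
\label{eq:additive}
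L^t_{12}\cong L^t_1\otimes L^t_2.
\end{equation}
Similarly, $d\log(1+\eps\eta_{ij})=\eps\,d\eta_{ij}+\eta_{ij}\,d\eps+\eta_{ij}^2\,\eps\,d\eps$ shows that $c_1(L^t)=\eps\,d\eta_t+\eta_t\,d\eps$.
Multiplying two such classes, we get for every $s\in H^0(Y,\Omega^1)$
\begin{equation}
\label{eq:cross}
\langle s,c_1(L^t_1)c_1(L^t_2)\rangle=\Big(\int_Ys\cdot q(t)\Big)\,d(\eps_1\eps_2).
\end{equation}
\end{thing}

\begin{proof}[Proof of Proposition \ref{prop:identity}]
Apply \eqref{thing:L} on $T$, and put $\xi\ceq f_*([L^t]-1)\in K_0(Y_R)$.
We first show that $f_*t\in\mathcal B(Y)$ and $\det\xi\cong L^{f_*t}$.

There is an open set $U\subseteq Y$ with finite complement over which $f$ is finite, hence flat.
Cover $U$ by affine open sets $U_i$.
On the affine scheme $f^{-1}(U_i)$ we can write $t=dh_i$, and we put $h_i+h_j=\eta_{ij}^2$ as before.
Then
\[
f_*t|_{U_i}=d\Tr(h_i)
\qquad\text{and}\qquad
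\Tr(h_i)+\Tr(h_j)=\Tr(\eta_{ij})^2.
\]
Indeed, both identities may be checked where $f$ is finite \'etale, and there the trace is \'etale-locally a sum over sheets.
So $f_*t\in\mathcal B(Y)$, and $\eta_{f_*t}|_U$ is represented by $(\Tr(\eta_{ij}))$.
The line bundle $\det\xi$ is trivial modulo $\eps$, so it is given by a class in $H^1(Y,\cO)$.
Over $U$ it is the norm of $L^t$, which has transition functions $1+\eps\Tr(\eta_{ij})$.
The restriction $H^1(Y,\cO)\to H^1(U,\cO)$ is injective, since $Y\smallsetminus U$ has codimension $2$.
Hence $\det\xi\cong L^{f_*t}$.

Next, put $\zeta\ceq([L^t_1]-1)([L^t_2]-1)\in K_0(T_{R'})$.
This class has rank $0$ and trivial determinant, and the Whitney formula gives $c_2(\zeta)=-c_1(L^t_1)c_1(L^t_2)$.
By \eqref{eq:additive},
\[
\xi_{12}=\xi_1+\xi_2+f_*\zeta.
\]
Applying \eqref{eq:whitney} and Lemma \ref{lem:rho}\ref{item:PUSH}, we obtain
\[
\rho_s(\xi_{12})-\rho_s(\xi_1)-\rho_s(\xi_2)
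=\langle s,c_1(\xi_1)c_1(\xi_2)\rangle+\rho_{f^*s}(\zeta).
\]
By Lemma \ref{lem:rho}\ref{item:EXACT}, $\rho_s(\xi)$ is a constant multiple of $d\eps$, so the left side vanishes.
By \eqref{eq:cross}, used once on $Y$ and once on $T$, the right side is
\[
\Big(\int_Ys\cdot q(f_*t)-\int_Tf^*s\cdot q(t)\Big)\,d(\eps_1\eps_2).
\]
Since $d(\eps_1\eps_2)\neq0$, the proposition follows.
\end{proof}

\begin{cor}
\label{cor:not-even}
Assume that $H^0(Y,\Omega^1)$ is spanned by a locally exact form $s$ with $\int_Ys\cdot q(s)\neq0$.
For $\Gamma\in\CH^2(Y\times Y)$, define $\psi(\Gamma)\in\kappa$ by $\Gamma_*s=\psi(\Gamma)s$.
Then $\psi(\Gamma)=\psi(\Gamma^\tp)$ for all $\Gamma$, and the diagonal of $Y$ is not even.
\end{cor}

\begin{proof}
Let $V\subset Y\times Y$ be an integral surface, and write $[\cO_V]=[\sE]-[\sE']$ with vector bundles of rank at least $2$.
We have $c_1(\cO_V(n))=0$ and $c_2(\cO_V(n))=-[V]$ in the Chow ring (\cite[Example 15.3.1]{Ful}), so $[V]=c_2(\sE'(n))-c_2(\sE(n))$ for all $n$.
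By \eqref{thing:bertini}, $\CH^2(Y\times Y)$ is therefore generated by smooth surfaces $T$ whose first and second projections $g,f\colon T\to Y$ are both generically \'etale.

For $\Gamma=[T]$ we have $f_*g^*s=\psi(\Gamma)s$ and $g_*f^*s=\psi(\Gamma^\tp)s$.
Proposition \ref{prop:identity} with $t=g^*s$ and the projection formula for $g$ give
\[
\psi(\Gamma)\int_Ys\cdot q(s)
=\int_Ys\cdot q(f_*g^*s)
=\int_Tf^*s\cdot g^*q(s)
=\psi(\Gamma^\tp)\int_Ys\cdot q(s).
\]
As $\psi$ is additive, this proves the first claim.

It follows that $\psi(\Gamma+\Gamma^\tp)=0$ for all $\Gamma$.
Also $\psi$ kills $P(Y)$, because the class of an external product has no K\"unneth component in $H^2(Y,\Omega^1)\otimes H^0(Y,\Omega^1)$.
Since $\psi(\Delta_Y)=1$, the diagonal is not even.
\end{proof}

\section{Supersingular Enriques surfaces}
\label{sec:supersingular}

\noindent
We continue to work over $\kappa$. We now determine which Enriques surfaces satisfy the hypothesis of Corollary \ref{cor:not-even}, and we construct one.

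\begin{thing}
\label{thing:ss}
The following facts can be found in \cite[\S3]{BM} and \cite[Ch.\ 1]{CDL}.
An Enriques surface $Y$ has $\chi(\cO_Y)=1$ and $c_2(Y)=12$.
It is supersingular if and only if Frobenius has a nonzero kernel on $H^1(Y,\cO)$, that is, if and only if $\mathcal B(Y)\neq0$.
In that case $H^1(Y,\cO)$, $H^2(Y,\cO)$, and $H^0(Y,\Omega^1)$ are one-dimensional, and there is a nowhere vanishing $2$-form $\omega$.
If $s$ spans $\mathcal B(Y)=H^0(Y,\Omega^1)$, then the vector field $\partial$ may be defined by
\begin{equation}
\label{eq:hamilton}
s\wedge dh=\partial(h)\,\omega.
\end{equation}
We call a zero of $s$ \textit{simple} if it is an isolated reduced point of the zero scheme of $s$, which is also the zero scheme of $\partial$.
\end{thing}

\begin{prop}
\label{prop:multiplicative}
For a supersingular Enriques surface $Y$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
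\item\label{item:MULT}
$Y$ is multiplicative.
\item\label{item:ZERO}
The form $s$ has a simple zero.
\item\label{item:INT}
$\int_Ys\cdot q(s)\neq0$.
\end{enumerate}
\end{prop}

\noindent
The implication \ref{item:MULT}$\Rightarrow$\ref{item:ZERO} is contained in \cite[Proposition 7.7]{EHS}.

\begin{proof}
Put $\eta\ceq\eta_s$.
The derivation $\partial$ acts $\kappa$-linearly on $H^1(Y,\cO)$, say $\partial\eta=w\eta$.
By \eqref{eq:hamilton},
\[
s\cdot q(s)=w\,\omega\cdot\eta\cdot\eta.
\]
The cup square $\eta\cdot\eta\in H^2(Y,\cO)$ is the obstruction to extending $L^s$ over $\kappa[\eps]/(\eps^3)$.
It is nonzero, because $L^s$ is nontrivial, whereas every $\kappa[\eps]/(\eps^3)$-point of $\Pic^\tau_Y\cong\alpha_2$ vanishes modulo $\eps^2$.
So \ref{item:INT} is equivalent to $w\neq0$, which implies \ref{item:MULT}.
Condition \ref{item:ZERO} also implies \ref{item:MULT}, since $\partial$ acts invertibly on the cotangent space at a simple zero.

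Now assume \ref{item:MULT}.
The vector field $\partial^2$ is a nonzero multiple of $\partial$, so after rescaling $\omega$ we have $\partial^2=\partial$.
Then $\cO_Y$ is the direct sum of the eigensheaves of $\partial$ for the eigenvalues $0$ and $1$.
At a zero of $\partial$, choose local coordinates $u_1,u_2$ which are eigenvectors, with eigenvalues $e_1,e_2$.
Writing $\omega=h\,du_1\wedge du_2$, we get $s=h(e_1u_1\,du_2+e_2u_2\,du_1)$.
Evaluating $ds=0$ at the point gives $e_1=e_2$, and both equal $1$ since $s\neq0$.
Thus all zeros of $s$ are simple. There are $c_2(Y)=12$ of them, which proves \ref{item:ZERO}.

Let $\tilde Y\to Y$ be the blowup of these points and $E$ the exceptional divisor, so that $K_{\tilde Y}=E$ and $E^2=-12$.
In the chart with coordinates $(u_1,u_2/u_1)$ we have $\partial=u_1\,\partial/\partial u_1$, and likewise in the other chart.
So $\partial$ lifts to a vector field on $\tilde Y$ with zero scheme $E$ and no isolated zeros.
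Its quotient $\pi\colon\tilde Y\to Z$ is therefore a flat double cover of a smooth surface (\cite[\S1]{RS}).
The eigenspace decomposition reads $\pi_*\cO_{\tilde Y}=\cO_Z\oplus\cO_Z(-M)$ for some divisor $M$.
The second summand is the image of $\partial$, so it generates the ideal of $E$, and $\pi^*M\sim E$.
The canonical bundle formula for a double cover gives $\pi^*(K_Z+M)\sim E$ as well.
Hence $M\cdot(K_Z+M)=-6$, and by Riemann--Roch,
\[
\chi(\cO_Z(-M))-\chi(\cO_Z)=-3,
\qquad
\chi(\cO_Z(-M))+\chi(\cO_Z)=\chi(\cO_{\tilde Y})=1.
\]
So $\chi(\cO_Z(-M))=-1$, and $H^1(Z,\cO_Z(-M))\neq0$.
This group is the eigenspace of $\partial$ for the eigenvalue $1$ in $H^1(\tilde Y,\cO)=H^1(Y,\cO)$.
Therefore $w=1$, which proves \ref{item:INT}.
\end{proof}

\noindent
The next example is an instance of a construction of Bombieri--Mumford (\cite[\S3]{BM}).

\begin{lem}
\label{lem:example}
Let $c\in\kappa^\times$, and let $X_0\subset\PP^5$ be defined by
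\begin{equation}
\label{eq:X0}
y_i^2+x_jy_l+x_ly_j+c\,x_jx_l=0\qquad(i=1,2,3).
\end{equation}
Then $X_0$ is a complete intersection on which $\theta\in\alpha_2$ acts freely by $(x:y)\mapsto(x:y+\theta x)$.
The quotient $Y\ceq X_0/\alpha_2$ is a smooth surface, and it carries a locally exact $1$-form with a simple zero.
\end{lem}

\begin{proof}
No point of $X_0$ has $x=0$.
So $X_0$ is finite over the plane with coordinates $x$, and hence it is a complete intersection.
The equations are invariant, and the action is free because it translates $y_i/x_i$ on the chart $x_i\neq0$.
The functions $(y_i/x_i)^2$ and $y_i/x_i+y_j/x_j$ are invariant.
It follows that the differentials on $Y$ of the functions $(y_i/x_i)^2$ glue to a locally exact form $s$.

By symmetry it suffices to study the chart $x_1=1$.
Use the coordinates $x_2$, $x_3$, $y_1$, $w_2\ceq y_3+x_3y_1$, and $w_3\ceq y_2+x_2y_1$, all of which except $y_1$ are invariant.
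Put $h\ceq x_2w_2+x_3w_3+cx_2x_3$.
The equations \eqref{eq:X0} become $y_1^2=h$ and $G_2=G_3=0$, where
\[
G_2\ceq w_3^2+x_2^2h+w_2+cx_3,
\qquad
G_3\ceq w_2^2+x_3^2h+w_3+cx_2.
\]
Thus this chart of $Y$ is the subscheme $G_2=G_3=0$ of $\mathbb A^4$, and $s=dh$ on it.
Put $u_2\ceq w_2+cx_3$ and $u_3\ceq w_3+cx_2$.
In the coordinates $x_2,x_3,u_2,u_3$ of $\mathbb A^4$, we have $h=x_2u_2+x_3u_3+cx_2x_3$ and
\[
dh=w_2\,dx_2+w_3\,dx_3+x_2\,du_2+x_3\,du_3,
\qquad
dG_i=du_i+x_i^2\,dh.
\]

Suppose that $n_2\,dG_2+n_3\,dG_3=0$ at a point of $Y$, with $(n_2,n_3)\neq(0,0)$.
Then $n_2\,du_2+n_3\,du_3=n\,dh$, where $n\ceq n_2x_2^2+n_3x_3^2$.
This forces $n\neq0$, $w_2=w_3=0$, and $n_i=nx_i$, whence $x_2^3+x_3^3=1$.
But for $w_2=w_3=0$ the equations of $Y$ are $x_3(x_2^3+1)=x_2(x_3^3+1)=0$.
So $x_2=x_3=0$ or $x_2^3=x_3^3=1$, and in both cases $x_2^3+x_3^3=0$.
This contradiction shows that $Y$ is smooth.

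At the origin, $x_2$ and $x_3$ are local coordinates on $Y$, and $u_2$ and $u_3$ vanish to order at least $2$.
So $h=cx_2x_3$ up to terms of order at least $3$, and $s$ has a simple zero there.
\end{proof}

\section{Indecomposable motives in characteristic 0}
\label{sec:proofs}

\noindent
We return to the field $k$ and prove the results of \S\ref{sec:results}.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $Y$ be the given reduction.
By \eqref{thing:ss}, Proposition \ref{prop:multiplicative}, and Corollary \ref{cor:not-even}, the diagonal of $Y$ is not even.
By Lemma \ref{lem:specialize}\ref{item:RED}, neither is that of $S$.
So $\ft(S)$ is indecomposable by Lemma \ref{lem:even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
As in Liedtke's construction of liftings (\cite{Lie}), we let the involution degenerate to an action of $\alpha_2$.
Put $a\ceq2/\mu\in\fm$ and $c\ceq(\lambda-\mu)/\mu^2\in\fo^\times$.
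After the substitution $z=x-\mu y$, the scheme $X_{A,B}$ is defined by the quadrics
\[
Q_i\ceq\mu^{-2}\big(B_i(x-\mu y)-A_i(x)\big).
\]
If $A=H_\lambda$ and $B=H_\mu$, then
\[
Q_i=y_i^2-a\,x_iy_i-x_jy_l-x_ly_j+\mu\,y_jy_l-c\,x_jx_l.
\]
In general, $Q_i$ differs from this by a form with coefficients in $\fm$.
So the $Q_i$ define a closed subscheme $\mathcal X\subset\PP^5_\fo$ whose geometric special fiber is the surface $X_0$ of Lemma \ref{lem:example}.
Since $X_0$ is a complete intersection, $\mathcal X$ is flat over $\fo$.

Let $G\ceq\Spec(\fo[\theta]/(\theta^2-a\theta))$ be the Tate--Oort group scheme with group law $\theta+\theta'-\mu\theta\theta'$.
It acts linearly by
\[
(x,y)\mapsto\big(x,\;y+\theta(x-\mu y)\big).
\]
On the generic fiber, the nontrivial point $\theta=a$ acts by $(x,z)\mapsto(x,-z)$.
As $G$ is flat, it follows that $G$ fixes each $Q_i$.
On the special fiber we recover the action of $\alpha_2$ from Lemma \ref{lem:example}.
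The locus where the action on $\mathcal X$ is not free and the locus $x=0$ in $\mathcal X$ are closed and miss the special fiber, so both are empty.

Hence the quotient $\mathcal S\ceq\mathcal X/G$ exists and is finite over $\PP^2_\fo$, and $\mathcal X\to\mathcal S$ is a $G$-torsor.
In particular, $\mathcal S$ is flat and projective over $\fo$, and its formation commutes with base change.
Its geometric special fiber is the smooth surface $Y$ of Lemma \ref{lem:example}, so $\mathcal S$ is smooth over $\fo$.
Now $X_{A,B}$ is \'etale over $\mathcal S_k=S_{A,B}$.
It is therefore a smooth intersection of three quadrics, that is, a K3 surface, and $S_{A,B}$ is an Enriques surface.
Its reduction $Y$ has numerically trivial canonical class and $b_2=10$, so it is an Enriques surface too.
By Lemma \ref{lem:example}, \eqref{thing:ss}, and Proposition \ref{prop:multiplicative}, $Y$ is supersingular and multiplicative.
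\end{proof}

\begin{eg}
\label{eg:Q}
Let $\fo$ be the localization of $\Z[\sqrt{-1}]$ at the prime above $2$, and let $\lambda=1+\sqrt{-1}$ and $\mu=1-\sqrt{-1}$.
Then $v(\lambda-\mu)=v(2)=2v(\mu)$, so Theorem \ref{thm:explicit} applies to $S\ceq S_{H_\lambda,H_\mu}$.
Substituting $x=u+\sqrt{-1}\,w$ and $z=u-\sqrt{-1}\,w$ shows that $S$ is the quotient of the K3 surface
\[
2u_iw_i+u_jw_l+u_lw_j+u_ju_l-w_jw_l=0\qquad(i=1,2,3)
\]
by the involution $(u:w)\mapsto(-w:u)$.
In particular, $S$ is defined over $\Q$.

This surface is nodal (cf.\ \cite[\S2]{MO}).
Indeed, the plane $x_1=z_1$, $x_2=z_2$, $\lambda x_3=\mu z_3$ meets $X_{H_\lambda,H_\mu}$ in a smooth conic and is disjoint from its image under the involution, so the conic embeds in $S$.
\end{eg}

\begin{eg}
Theorem \ref{thm:explicit} also applies to $\lambda=-1-\sqrt3$ and $\mu=-1+\sqrt3$, with the valuation of $\Q(\sqrt3)$ above $2$.
The corresponding surface $S_{H_\lambda,H_\mu}$ is the one on which Mukai--Ohashi construct an action of the alternating group $\mathfrak A_6$ (\cite{MO}).
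\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The moduli space $\mathcal M$ of complex Enriques surfaces is an irreducible variety, and the nodal surfaces form an irreducible divisor in it (\cite{Nam}).
Both contain the surface $S$ of Example \ref{eg:Q}.
For \ref{item:VG} and \ref{item:NOD}, it thus suffices to treat a very general point of an irreducible closed subvariety $V\subseteq\mathcal M$ containing $[S]$.

Take a smooth projective family that is a versal deformation of $S$.
By the local Torelli theorem, the morphism from its base to $\mathcal M$ is open near the base point $w_0$.
So some irreducible component $W$ of the preimage of $V$ passes through $w_0$ and dominates $V$.
Choose a countable algebraically closed field $k_0\subset\C$ over which the family on $W$, the point $w_0$, and the map $W\to V$ are defined.
A very general point of $V$ is the image of a point $w\in W(\C)$ that is generic over $k_0$, and $w$ defines an embedding $k_0(W)\subset\C$.
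Choose a discrete valuation ring of $k_0(W)$ dominating the local ring at $w_0$.
It exhibits a base change of the $k_0$-model of $S$ as a reduction of the fiber $S_w$.
The diagonal of $S$ is not even, so by Lemma \ref{lem:specialize} neither is that of $S_w$.
By Lemma \ref{lem:even}, $\ft(S_w)$ is indecomposable.

\ref{item:DENSE}.
For $\fo$, $\lambda$, and $\mu$ as in Example \ref{eg:Q}, the ideal $\mu^2\fm$ is dense in $\C$.
So the pairs $(A,B)$ allowed in Theorem \ref{thm:explicit} are dense among all pairs.
Their images are dense in $\mathcal M$, because the family \eqref{thing:quadrics} dominates $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:consequences}]
Since $\ft(S)$ is indecomposable and idempotents lift along $\tau$, the image of $\tau$ is $\{(0,0),(1,1)\}$.
Together with \ref{thing:tau}\ref{item:KER} and the fact that $2$ kills $\ft(S)$, this gives \ref{item:END}, with $\eps=K_S\times K_S$.
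The degree-zero part of $\CH_0(S_{k(S)})$ is isomorphic to the image of $\tau$ (\cite[Remark 6.3]{HN}), which gives \ref{item:CH}.

For \ref{item:IHC}, the group $H^4(S\times S,\Z)$ is generated by torsion classes and external products of algebraic classes, so it consists of Hodge classes.
Its quotient by the algebraic classes is the cokernel of $\tau$ (\cite[(6.1)]{HN}), which is $\Z/2$.
Since $\CH_0(S\times S)\cong\Z$, this quotient is isomorphic to $H^3_{\mathrm{ur}}(S\times S,\Q/\Z(2))$ by \cite[Th\'eor\`eme 1.1]{CTV}.
\end{proof}

\end{document}
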